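\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\res}{Res}
\newcommand{\bg}{\bar g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sX}{\mathsf X}
\newcommand{\sY}{\mathsf Y}
\newcommand{\Lo}{\mathring L}
\newcommand{\spp}{\sigma_{pp}(\Delta_g)}

\title[Elementary scattering on singular Yamabe spaces]{An elementary construction of the scattering operator on singular Yamabe spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a self-contained proof of the theorem of Chang, McKeown and Yang on the meromorphic extension and the residues of the scattering operator of a singular Yamabe metric. In place of the Mazzeo--Melrose resolvent construction we use one holomorphic family of Fredholm operators, which is controlled by Bessel's equation and whose index is found from the Dirichlet problem for the conformal Laplacian. We also show by example that finitely many points to the left of the critical line must be excluded from the original statement.
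\end{abstract}

\maketitle

\section{Introduction}

The interior of a compact Riemannian manifold with boundary $(X^{n+1},\bg)$ carries a canonical complete conformal metric, the \emph{singular Yamabe metric} $g=u^{-2}\bg$, of scalar curvature $-n(n+1)$. Chang, McKeown and Yang \cite{cmy} studied the scattering operator of $g$, and found among its residues extrinsic analogues of the GJMS operators on $M=\partial X$. Our aim is to prove their main theorem using only classical elliptic theory and an ordinary differential equation.

We begin with the definition. Let $r$ be a smooth defining function for $M$ that equals the $\bg$-distance to $M$ near $M$. The notation $O(r^a)$ will always mean that the bound persists after any number of differentiations by vector fields tangent to $M$, including $r\partial_r$. We take $\Delta_g\le0$, and write $\spp$ for its set of $L^2$ eigenvalues. Suppose that
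\begin{equation}\label{generic}
\tfrac n2<\re s<n+\tfrac12,\qquad 2s-n\notin\mathbb Z,\qquad s(s-n)\notin\spp .
\end{equation}
We will see that for each $f\in C^\infty(M)$ there is exactly one $v\in C^\infty(\mathring X)$ with
\begin{equation}\label{scat}
(\Delta_g+s(n-s))v=0,\qquad v=r^{n-s}F+r^sG+O(r^{n+\frac12}),
\end{equation}
where $F,G\in C^\infty(X)$ and $F|_M=f$. The \emph{scattering operator} is $S(s)f=G|_M$. The polyhomogeneous solutions of \cite{cmy} have the form \eqref{scat}, so this is the operator defined there. We call a family $S(s)$ meromorphic if near each $s_0$ there is an integer $p$ such that, for every $f$, the function $(s-s_0)^pS(s)f$ is holomorphic with values in $C^\infty(M)$.

\begin{mainthm}\label{main}
Let $g$ be the singular Yamabe metric of a compact Riemannian manifold $(X^{n+1},\bg)$ with boundary $(M^n,k)$, and let $\Lo$ be the tracefree second fundamental form of $M$ for the inward normal.
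\begin{enumerate}
\item[(i)] $S(s)$ extends meromorphically to the strip $-\frac12<\re s<n+\frac12$, less the points $\frac{n-q}2$ with $q$ odd and $3\le q\le n$. It is regular on the line $\re s=\frac n2$. To the right of this line it can have a pole only if $s=\frac{n+q}2$ with $q\in\mathbb N$, or if $s(s-n)\in\spp$.
\item[(ii)] If $2\le q\le n$ and $\frac{q^2-n^2}4\notin\spp$, then
\[
\res_{s=\frac{n+q}2}S(s)=-c_qP_q^{SY},
\]
where $c_q\ne0$ depends only on $q$, and $P_q^{SY}$ is a formally self-adjoint differential operator determined by the jet of $\bg$ at $M$. Its principal part is that of $(-\Delta_k)^{q/2}$ for even $q$, and that of $\Lo^{\mu\nu}\nabla_\mu\nabla_\nu\Delta_k^{(q-3)/2}$ for odd $q$.
\item[(iii)] The corresponding operator for the metric $e^{2\omega}\bg$ is
\[
\widetilde P_q^{SY}f=e^{-\frac{n+q}2\omega}P_q^{SY}\big(e^{\frac{n-q}2\omega}f\big).
\]
\end{enumerate}
\end{mainthm}

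This is Theorem A of \cite{cmy} together with its corollary on self-adjointness, with three changes of wording. (We quote the arXiv version.) The exponent $q/2$ is misprinted there as $q$. No points are removed from the strip there. And the list of possible poles is not explicitly confined to $\re s\ge\frac n2$. The last two changes are forced:

\begin{mainprop}\label{sharp}
Let $n\ge3$, and let $X$ be the flat product of a disc and an $(n-1)$-torus. For every odd $q$ with $3\le q\le n$, the poles of $S(s)$ accumulate at $\frac{n-q}2$. In particular, $S(s)$ is not meromorphic there.
\end{mainprop}

Such singularities were discovered by Guillarmou \cite{g05} for smooth asymptotically hyperbolic metrics that are not even. They do not affect the geometric applications in \cite{cmy}, which concern $\re s\ge\frac n2$. Proposition \ref{sharp} is not used in the proof of Theorem \ref{main}.

The operators $P_q^{SY}$ were first constructed by Gover and Waldron \cite{gw21}. Juhl and {\O}rsted \cite{jo21} computed their leading terms and identified them with scattering residues for smooth approximate solutions of the singular Yamabe problem. Both \cite{jo21} and \cite{cmy} rely on the scattering theory of Graham and Zworski \cite{gz03}, and hence on the pseudodifferential construction of the resolvent by Mazzeo and Melrose \cite{mm87}. Since $u$ contains logarithms, that construction has to be adapted, as is outlined in the appendix of \cite{cmy}. Vasy's alternative approach \cite{v13} requires an even metric.

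The proof below does not construct the resolvent. We fix a space of functions vanishing at $M$ to the order of the remainder in \eqref{scat}, and enlarge it by making the coefficient of $r^s$ an additional unknown. On the enlarged space the equation is Fredholm of index zero on both sides of the critical line, and $S(s)f$ is read off from one component of the solution. Existence, boundary regularity and meromorphic extension thus come from a single statement, Theorem \ref{fred}, and the residues follow at once. No pseudodifferential calculus, unique continuation theorem or normal form for $g$ is needed. The logarithms in $u$ fall into the remainder.

Several ideas are borrowed. Correcting a formal solution, and finding the residues from its poles, is the plan of \cite{gz03}. The use of a model operator at the boundary goes back to \cite{mm87}. The extra unknown enters through a potential operator in the sense of Schulze \cite{s91}; related boundary problems are treated by Mazzeo and Vertman \cite{mv14} and Gannot \cite{ga15}. Transferring the equation to the compact metric by means of the conformal Laplacian is familiar from \cite{gg07,cg11}. Formula \eqref{chains}, and the conjugation that leads to it, are modeled on Juhl's formula for the GJMS operators \cite{j13,fg13}. We use no theorem from any of these works.

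Section \ref{backsec} lists the results we quote and rewrites the equation. Section \ref{locsec} constructs formal solutions and the operators $P_q^{SY}$. Theorem \ref{main} is proved in section \ref{globsec}, and Proposition \ref{sharp} in section \ref{compsec}. The estimate for Bessel's equation is proved in appendix \ref{app}.

\section{Background}\label{backsec}

\subsection{The Singular Yamabe Metric}
On a collar $[0,\delta]_r\times M$ we have $\bg=dr^2+h_r$, with $h_0=k$ and $\partial_rh_r|_{r=0}=-2L$. Let $H=k^{\mu\nu}L_{\mu\nu}$. For $n\ge2$, the function $u$ exists, is unique, and is smooth and positive in $\mathring X$. It satisfies
\begin{equation}\label{uexp}
u/r=1+u_2r+\dots+u_{n+1}r^n+O(r^{n+1-\varepsilon})\qquad\text{for all }\varepsilon>0 .
\end{equation}
The $u_j\in C^\infty(M)$ are determined by the jet of $\bg$ at $M$, and $u_2=-H/2n$. See \cite{ln74,am88,acf92}, and the summary in \cite[\S\S1--2]{g17}. We need nothing else about $u$. (Given these facts, the proof also applies when $n=1$.)

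Put
\[
\gamma=s-\tfrac n2,\qquad N=\tfrac{n+1}2,\qquad \theta=r\partial_r ,
\]
so that the strip in Theorem \ref{main} is $|\re\gamma|<N$. Let $\square_{\bg}=-\Delta_{\bg}+\frac{n-1}{4n}R_{\bg}$ be the conformal Laplacian. Since $R_g=-n(n+1)$, we have $-\Delta_g-s(n-s)=\square_g+\gamma^2-\frac14$. By conformal covariance, $v=u^{(n-1)/2}\phi$ solves the equation in \eqref{scat} exactly when
\begin{equation}\label{schr}
\big(\square_{\bg}+(\gamma^2-\tfrac14)u^{-2}\big)\phi=0 .
\end{equation}

Choose a positive $J\in C^\infty(X)$ equal to $(\det h_r/\det k)^{1/4}$ on the collar. Substituting $\phi=J^{-1}r^{1/2}w$ turns \eqref{schr} into $T_\gamma w=0$, where
\[
T_\gamma=r^{3/2}J\big(\square_{\bg}+(\gamma^2-\tfrac14)u^{-2}\big)J^{-1}r^{1/2}.
\]
On the collar,
\begin{equation}\label{T}
T_\gamma=-\theta^2+\gamma^2+B(r),\qquad B(r)=r^2A(r)+(\gamma^2-\tfrac14)(r^2u^{-2}-1).
\end{equation}
Here $A(r)=-J\Delta_{h_r}J^{-1}+J^{-1}\partial_r^2J+\frac{n-1}{4n}R_{\bg}$ is a smooth family of operators on $M$, symmetric with respect to $dv_k$. Note that $T_{-\gamma}=T_\gamma$, and that $v\in L^2(dv_g)$ if and only if $w\in L^2(r^{-1}dv_{\bg})$.

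\subsection{Fredholm Theory}
We use three standard facts about bounded operators between Hilbert spaces.
\begin{enumerate}
\item[(F1)] If $\|x\|\le C\|\cA x\|+\|\mathcal Kx\|$ for all $x$, with $\mathcal K$ compact, then $\cA$ has finite-dimensional kernel and closed range \cite[Proposition 19.1.3]{h85}.
\item[(F2)] The index of such operators, with values in $\mathbb Z\cup\{-\infty\}$, is locally constant in the norm topology \cite[Theorem IV.5.17]{k76}.
\item[(F3)] A holomorphic family of Fredholm operators on a connected domain, invertible at one point, has a meromorphic inverse \cite[Theorem C.8]{dz19}.
\end{enumerate}

\subsection{Notation}
Let $\Lambda=(1-\Delta_k)^{1/2}\ge1$. Functions of $\Lambda$ are defined by eigenfunction expansion, and $\|f\|_{H^b}=\|\Lambda^bf\|_{L^2(M)}$. We fix $\chi\in C_c^\infty([0,\delta))$ equal to $1$ near $0$. The \emph{model operator} is
\[
T^0_\gamma=-\theta^2+\gamma^2+r^2\Lambda^2 .
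\]
A superscript $0$ marks the objects formed from $T^0_\gamma$ in place of $T_\gamma$. The number $\varepsilon\in(0,\frac12]$ may be taken as small as we like.

\section{Local Analysis}\label{locsec}

By \eqref{uexp}, $B(r)$ has a Taylor expansion $\sum_{i=1}^nr^iB_i+O(r^{n+1-\varepsilon})$. Each $B_i$ is a differential operator on $M$ of order at most two, determined by the jet of $\bg$. It is a polynomial in $\gamma^2$, and is symmetric for real $\gamma$. Moreover
\begin{equation}\label{B123}
B_1=(\gamma^2-\tfrac14)\tfrac Hn,\qquad B_2=-\Delta_k+(\text{order }0),\qquad B_3=-2L^{\mu\nu}\nabla_\mu\nabla_\nu+(\text{order}\le1).
\end{equation}
Define differential operators $p_j=p_j(\gamma)$ on $M$ by $p_0=1$ and
\begin{equation}\label{rec}
j(j+2\gamma)\,p_j=\sum_{i=1}^jB_i\,p_{j-i}\qquad(1\le j\le n),
\end{equation}
and set $\Phi_\gamma=\sum_{j=0}^nr^{\gamma+j}p_j(\gamma)$. If $B^{>l}=B(r)-\sum_{i\le l}r^iB_i$, then \eqref{T} and \eqref{rec} give
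\begin{equation}\label{TPhi}
T_\gamma\Phi_\gamma=\sum_{j=0}^nr^{\gamma+j}B^{>n-j}p_j=O(r^{\re\gamma+n+1-\varepsilon}).
\end{equation}
The only possible poles of $\Phi_\gamma$ are simple ones at $\gamma=-q/2$ with $2\le q\le n$. There is none at $-\frac12$, because $1+2\gamma$ divides $B_1$.

\begin{theorem}\label{local}
For $2\le q\le n$ there are a constant $c_q\neq0$, depending only on $q$, and a formally self-adjoint differential operator $P^{SY}_q$, determined by the jet of $\bg$ at $M$, such that
\begin{equation}\label{resPhi}
\res_{\gamma=q/2}\Phi_{-\gamma}f=c_q\,\Phi_{q/2}P_q^{SY}f+O(r^{n+1-q/2})\qquad(f\in C^\infty(M)).
\end{equation}
If $q$ is even, or if $H=0$, the principal part of $P_q^{SY}$ is as in Theorem \ref{main}.
\end{theorem}

\begin{proof}
Let $\pi_j$ be the residue of $p_j(-\gamma)$ at $\gamma=q/2$; it vanishes for $j<q$. For $j=q+i$ we have $j(j-q)=i(i+q)$. As the $B_l$ are even in $\gamma$, the $\pi_{q+i}$ satisfy the same recursion as the $p_i(q/2)$. Hence $\pi_{q+i}=p_i(q/2)\pi_q$, and \eqref{resPhi} holds with $c_qP_q^{SY}=\pi_q$. Unwinding \eqref{rec} gives
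\begin{equation}\label{chains}
\pi_q=-\frac1{2q}\sum_{t\ge0}\ \sum_{0<j_1<\dots<j_t<q}(-1)^t\,
\frac{B_{q-j_t}\cdots B_{j_2-j_1}B_{j_1}}{j_1(q-j_1)\cdots j_t(q-j_t)},
\end{equation}
where $\gamma=q/2$ in the $B_i$, and the product is $B_q$ when $t=0$. Taking adjoints amounts to the substitution $j\mapsto q-j$, which preserves the sum. So $\pi_q$ is formally self-adjoint.

If $q=2l$, the only product of order $q$ is $B_2^l$. Its coefficient in \eqref{chains} is
\[
c_{2l}=\frac{(-1)^l}{4^l\,l!\,(l-1)!}.
\]
If $q=2l+1$ and $H=0$, then $B_1=0$ and $L=\Lo$. The products of order $q-1$ are those with one factor $B_3$ and $l-1$ factors $B_2$. All have $t=l-1$, so all carry the same sign. By \eqref{B123}, $\pi_q$ has the principal part of $c_q\Lo^{\mu\nu}\nabla_\mu\nabla_\nu\Delta_k^{l-1}$, where
\[
c_q=\frac1q\sum\frac1{j_1(q-j_1)\cdots j_{l-1}(q-j_{l-1})}>0
\]
and the sum runs over these $l$ products. With these constants, define $P_q^{SY}=\pi_q/c_q$ for any $\bg$.
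\end{proof}

We next compare $\Phi_\gamma$ with its model. By a \emph{term of weight $a$} we mean an operator $r^aQ(r)$, where $Q(r)$ is a differential operator on $M$ of order $d\le a$ with $O(1)$ coefficients. The term is \emph{subprincipal} if $d\le a-\frac12$. Weights add under composition, and a composition is subprincipal if either factor is.

\begin{lemma}\label{compare}
Each $r^jp_j$ and $r^jp_j^0$ is a term of weight $j$, and their difference is subprincipal. Both $r^{-\gamma}T_\gamma\Phi_\gamma$ and $r^{-\gamma}T^0_\gamma\Phi^0_\gamma$ are finite sums of terms of weight at least $n+1-\varepsilon$. Their difference is such a sum with every term subprincipal.
\end{lemma}

\begin{proof}
Since $A(0)+\Delta_k$ has order zero,
\begin{equation}\label{pert}
T_\gamma-T_\gamma^0=B(r)-r^2\Lambda^2=r^3A_1(r)+b(r),
\end{equation}
where $A_1(r)$ is a smooth family of order two, and $b=O(r)$ is a function with an expansion of the form \eqref{uexp}. Thus $B_i-B_i^0$ has order less than $i$, and the first claim follows from \eqref{rec} by induction. Also $B^{>l}-(B^0)^{>l}$ is the sum of $r^{\max(l+1,3)}$ times an operator of order two and $r^{l+1-\varepsilon}$ times a function, both with $O(1)$ coefficients. These are subprincipal terms of weight at least $l+1-\varepsilon$. Finally, $(B^0)^{>l}$ is $r^2\Lambda^2$ for $l\le1$ and zero otherwise. The remaining claims now follow from \eqref{TPhi}.
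\end{proof}

\section{Global Analysis}\label{globsec}

For an integer $m\ge0$, let $\cY^m$ be the Hilbert space of $w\in H^m_{loc}(\mathring X)$ for which
\begin{equation}\label{norm}
\sum_{j\le m}\int_0^\delta\big\|r^{-N}\theta^jw\big\|^2_{H^{m-j}}\frac{dr}r
\end{equation}
is finite. Let $\cX^m$ be the space of $w\in H^{m+2}_{loc}(\mathring X)$ for which \eqref{norm} is finite with $w$ replaced by $(r\Lambda)^i\theta^lw$, whenever $i+l\le2$. Away from $M$ we use the ordinary Sobolev norms. Then $T_\gamma:\cX^m\to\cY^m$ is bounded, and $C_c^\infty(\mathring X)$ is dense in $\cY^m$. We write $\cX^\infty=\bigcap\cX^m=\bigcap\cY^m$. By Sobolev embedding, the elements of $\cX^\infty$ are $O(r^N)$. Conversely, $\cX^\infty$ contains every function in $C^\infty(\mathring X)$ that is $O(r^a)$ for some $a>N$.

Let $\kappa(\gamma)=2^{-\gamma}/\Gamma(1+\gamma)$, and define
\[
E_\gamma f=\kappa(\gamma)\,\Phi_\gamma\,\chi(r\Lambda)\Lambda^\gamma f .
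\]
This function is smooth in $\mathring X$ and supported in the collar. The zeros of $\kappa$ cancel the poles of $\Phi_\gamma$ at negative integers. So $E_\gamma$ is holomorphic on the connected set
\[
\Omega=\{|\re\gamma|<N\}\setminus\{-q/2:\ q\text{ odd},\ 3\le q\le n\},
\]
and Lemma \ref{compare}, with the factor $\kappa(\gamma)$ included, holds throughout $\Omega$. Put $\Psi_\gamma=\chi(r)\Phi_\gamma$. For smooth $f$ we have $\chi(r\Lambda)f=f+O(r^\infty)$, and so
\begin{equation}\label{EPsi}
E_\gamma f-\Psi_\gamma\big(\kappa(\gamma)\Lambda^\gamma f\big)\in\cX^\infty\qquad(f\in C^\infty(M)).
\end{equation}

In the model case, solving \eqref{rec} gives $E^0_\gamma f=(\chi\iota_\gamma)(r\Lambda)f$, where
\[
\iota_\gamma(t)=\sum_{0\le2l\le n}\frac{(t/2)^{\gamma+2l}}{l!\,\Gamma(\gamma+l+1)}
\]
is a partial sum of the series of the Bessel function $I_\gamma$. Separation of variables yields the following estimate, whose proof is in appendix \ref{app}.

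\begin{lemma}\label{model}
Let $|\re\gamma|<N$. For $\rho\in\cX^m$ supported in the collar and $f\in H^{m+N}(M)$,
\[
\|\rho\|_{\cX^m}+\|f\|_{H^{m+N}}\le C\,\big\|T^0_\gamma(\rho+E^0_\gamma f)\big\|_{\cY^m}.
\]
\end{lemma}

The next lemma allows us to pass from the model to $T_\gamma$.

\begin{lemma}\label{potential}
For $\gamma\in\Omega$, $T_\gamma E_\gamma:H^{m+N}(M)\to\cY^m$ is a holomorphic family of bounded operators. The difference $T_\gamma E_\gamma-T^0_\gamma E^0_\gamma$ is bounded from $H^{m+N-1/2}(M)$ to $\cY^m$, locally uniformly in $\gamma$. In particular it is compact on $H^{m+N}(M)$.
\end{lemma}

\begin{proof}
Expanding in eigenfunctions and substituting $t=r\lambda$ gives
\begin{equation}\label{scale}
\int_0^\infty\|r^a\psi(r\Lambda)f\|^2_{H^b}\frac{dr}r=\|f\|_{H^{b-a}}^2\int_0^\infty|t^a\psi(t)|^2\frac{dt}t .
\end{equation}
So if $r^aQ$ is a term with $Q$ of order $d$, and $t^{a-N}\theta^j\psi\in L^2(dt/t)$ for all $j$, then
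\begin{equation}\label{term}
\|r^aQ\,\psi(r\Lambda)f\|_{\cY^m}\le C\|f\|_{H^{m+N-a+d}} .
\end{equation}
Now let $\varphi=\chi(r\Lambda)\Lambda^\gamma f$. Since $B(r)$ does not differentiate in $r$,
\[
T_\gamma(\Phi_\gamma\varphi)=(T_\gamma\Phi_\gamma)\varphi-2(\theta\Phi_\gamma)\theta\varphi-\Phi_\gamma\theta^2\varphi ,
\]
and $r^\gamma\theta^i\varphi=\psi_i(r\Lambda)f$ with $\psi_i=t^\gamma\theta^i\chi$. By Lemma \ref{compare}, $T_\gamma E_\gamma f$ is therefore a finite sum of terms applied to the $\psi_i(r\Lambda)f$. The same is true of the difference in the statement, with every term subprincipal.

The estimate \eqref{term} applies in each case. For $i=1,2$ this is because $\psi_i\in C_c^\infty(0,\infty)$. For $i=0$ the weight satisfies $a\ge2N-\varepsilon$, so $a+\re\gamma>N$ when $\varepsilon$ is small. The bounds are locally uniform in $\gamma$, and each expression is holomorphic in $\gamma$ when $f$ is an eigenfunction. This gives holomorphy in norm.
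\end{proof}

\begin{theorem}\label{fred}
For each $m$, the operators
\[
\cA_\gamma:\cX^m\oplus H^{m+N}(M)\to\cY^m,\qquad \cA_\gamma(\rho,f)=T_\gamma(\rho+E_\gamma f),\qquad\gamma\in\Omega,
\]
form a holomorphic family of Fredholm operators of index zero. If $\re\gamma>0$ and $s(s-n)\notin\spp$, then $\cA_\gamma$ is invertible.
\end{theorem}

\begin{proof}
\emph{Step 1: finite-dimensional kernel and closed range.} Fix $\gamma$ and drop it from the notation. Let $\zeta=\chi(r/\eta)$ with $0<\eta<1$. The commutator $[T,\zeta]:\cX^m\to\cY^m$ is compact by Rellich's theorem. The operator $(1-\zeta)TE$ has finite rank, since $r$ is bounded below on the support of $1-\zeta$. By Lemma \ref{potential}, modulo compact operators applied to $(\rho,f)$,
\begin{align*}
T\big((1-\zeta)\rho\big)&\equiv(1-\zeta)\cA(\rho,f),\\
T^0(\zeta\rho+E^0f)&\equiv\zeta\cA(\rho,f)-(T-T^0)(\zeta\rho).
\end{align*}
Apply the interior elliptic estimate to the first line, and Lemma \ref{model} to the second. By \eqref{pert}, $\|(T-T^0)(\zeta\rho)\|_{\cY^m}\le C\eta\|\zeta\rho\|_{\cX^m}$ with $C$ independent of $\eta$, so this term is absorbed when $\eta$ is small. Adding the two estimates gives the hypothesis of (F1). By (F2), the index of $\cA_\gamma$ is constant on $\Omega$.

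\emph{Step 2: the index is nonnegative.} Take $\gamma=\frac12$, where the potential in \eqref{schr} vanishes. Let $d$ be the dimension of the kernel of the Dirichlet problem for $\square_{\bg}$ on $X$. That problem has a solution in $C^\infty(X)$ for every smooth right side satisfying $d$ linear conditions.

Suppose $\phi\in C^\infty(X)$, $\phi|_M=0$ and $\square_{\bg}\phi\in C_c^\infty(\mathring X)$. Then $w=Jr^{-1/2}\phi$ lies in $r^{1/2}C^\infty(X)$ and solves $T_{1/2}w=0$ near $M$. Its Taylor coefficients therefore obey \eqref{rec}, so that $w=\Phi_{1/2}(\partial_r\phi|_M)+O(r^{n+3/2})$. By \eqref{EPsi}, $w=\rho+E_{1/2}f$ with $\rho\in\cX^\infty$ and $f$ smooth. Hence the kernel of $\cA_{1/2}$ has dimension at least $d$, and its range contains a subspace of $C_c^\infty(\mathring X)$ of codimension at most $d$. The range is closed and $C_c^\infty(\mathring X)$ is dense, so the cokernel has dimension at most $d$.

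\emph{Step 3: injectivity.} Let $\re\gamma>0$ and $s(s-n)\notin\spp$, and suppose $\cA_\gamma(\rho,f)=0$. By \eqref{scale}, $w=\rho+E_\gamma f$ lies in $L^2(r^{-1}dv_{\bg})$. The corresponding $v$ is an $L^2$ solution of $\Delta_gv=s(s-n)v$, so $w=0$. For any $\varphi\in C^\infty(M)$ we then have, as $r\to0$,
\[
-\langle\rho,\varphi\rangle=\langle E_\gamma f,\varphi\rangle=\kappa(\gamma)r^\gamma\big(\langle\Lambda^\gamma f,\varphi\rangle+o(1)\big).
\]
The left side lies in $r^NL^2(dr/r)$, while $\re\gamma<N$ and $\kappa(\gamma)\neq0$. Thus $f=0$, and so $\rho=0$.

Such $\gamma$ exist, since $g$ is complete and hence $\spp\subset\mathbb R$. An injective operator of nonnegative index is invertible and has index zero. This proves the theorem.
\end{proof}

By (F3), $\cA_\gamma^{-1}$ is meromorphic on $\Omega$ for each $m$. The operators for $m>0$ are restrictions of the one for $m=0$, and they have index zero. So they are invertible whenever that one is, and the Laurent coefficients of their inverses are restrictions of those for $m=0$. Consequently $\cA_\gamma^{-1}:\cX^\infty\to\cX^\infty\oplus C^\infty(M)$ is meromorphic, and is regular wherever $\cA_\gamma$ is invertible for $m=0$.

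\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{TPhi}, $T_\gamma\Psi_{-\gamma}$ maps $C^\infty(M)$ to $\cX^\infty$ when $|\re\gamma|<N$. With $\Pi(\rho,f)=f$, we define a meromorphic family on $\Omega$ by
\begin{equation}\label{S}
S(s)=-\kappa(\gamma)\Lambda^\gamma\,\Pi\,\cA_\gamma^{-1}\,T_\gamma\Psi_{-\gamma}.
\end{equation}
Suppose that $2\gamma\notin\mathbb Z$ and that $\cA_\gamma$ is invertible. By \eqref{EPsi}, $S(s)f$ is then the unique smooth function for which $T_\gamma w=0$ has a solution of the form
\begin{equation}\label{w}
w=\Psi_{-\gamma}f+\Psi_\gamma S(s)f+\rho,\qquad\rho\in\cX^\infty .
\end{equation}

\emph{This is the scattering operator.} Assume \eqref{generic}. We have $v=r^{n/2}(u/r)^{(n-1)/2}J^{-1}w$. So by \eqref{uexp}, $v$ has the form \eqref{scat} exactly when $w=r^{-\gamma}F'+r^\gamma G'+O(r^N)$ with $F',G'$ smooth, and then $F',G'$ agree with $F,G$ on $M$. Thus \eqref{w} gives a solution of \eqref{scat} with $G|_M=S(s)f$.

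For uniqueness, suppose that $F'|_M=0$. If $r^jF'_j$ were the first nonzero Taylor term of $F'$, with $j-\re\gamma<N$, then $T_\gamma w$ would contain $-j(j-2\gamma)r^{j-\gamma}F'_j$. Nothing could cancel this, since $2\gamma\notin\mathbb Z$. Hence $w=O(r^{\re\gamma})$. So $v\in L^2(dv_g)$, and $v=0$.

\emph{Poles.} When $\re\gamma>0$, the poles of \eqref{S} come from those of $\Psi_{-\gamma}$ or $\cA_\gamma^{-1}$, and these are at the points listed in (i). Next let $\gamma=i\tau$ with $\tau\neq0$ real and $\cA_\gamma$ invertible. Equation \eqref{schr} then has real coefficients, so Green's formula shows that $\im\int_M\bar w\,\theta w\,dv_k=0$ for each small $r$. Inserting \eqref{w} and letting $r\to0$, we obtain
\[
\|S(s)f\|_{L^2}=\|f\|_{L^2}.
\]
A meromorphic function that is bounded along a line has no pole on that line. So $S(s)$ is regular for $\re s=\frac n2$, including at $s=\frac n2$. This proves (i).

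\emph{Residues.} Under the hypothesis of (ii), $\cA_\gamma^{-1}$ is regular at $\gamma=q/2$. Since $n+1-q/2>N$, \eqref{resPhi} and \eqref{EPsi} give
\[
\res_{\gamma=q/2}T_\gamma\Psi_{-\gamma}f=\cA_{q/2}\big(\rho,\ \kappa(q/2)^{-1}\Lambda^{-q/2}c_qP_q^{SY}f\big)
\]
for some $\rho\in\cX^\infty$. By \eqref{S}, the residue of $S(s)$ is $-c_qP_q^{SY}$.

\emph{Conformal change.} The metrics $\bg$ and $e^{2\omega}\bg$ have the same singular Yamabe metric. Their distance functions are related near $M$ by $\tilde r=e^\Upsilon r$, with $\Upsilon$ smooth and $\Upsilon|_M=\omega|_M$. Rewriting \eqref{scat} in terms of $\tilde r$ gives $\widetilde S(s)=e^{-s\omega}S(s)e^{(n-s)\omega}$. Taking residues proves (iii).

Finally, take $\omega=\chi(r)rH/n$. This makes the mean curvature zero and leaves $k$ and $\Lo$ unchanged. By (iii), it also leaves $P_q^{SY}$ unchanged. The rest of (ii) now follows from Theorem \ref{local}.
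\end{proof}

If $P_q^{SY}=0$ for some odd $q$, then $\Phi_\gamma$ is regular at $-q/2$, and the proof shows that the point $\frac{n-q}2$ need not be removed from the strip.

\section{An Explicit Example}\label{compsec}

Equation \eqref{w} is symmetric under $\gamma\mapsto-\gamma$, so $S(n-s)S(s)=1$. To find poles near $\frac{n-q}2$, it therefore suffices to find zeros near $\frac{n+q}2$.

\begin{proof}[Proof of Proposition \ref{sharp}]
Here $M$ is a flat torus, whose translations extend to isometries of $X$. So each character $\varphi_\xi$ of $M$ satisfies $\Lambda\varphi_\xi=\lambda_\xi\varphi_\xi$ and $S(s)\varphi_\xi=\sigma_\xi(\gamma)\varphi_\xi$, where $\sigma_\xi(\gamma)\sigma_\xi(-\gamma)=1$. Let $D$ be a closed disc of radius less than $\frac12$ centered at $q/2$. Since $\square_{\bg}=-\Delta_{\bg}\ge0$ on $C_c^\infty(\mathring X)$, we have $-\Delta_g\ge\frac{n^2-1}4$. By Theorem \ref{fred}, $\cA_\gamma$ is invertible on $D$. The function
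\[
\mu_\xi(\gamma)=-\frac{\kappa(-\gamma)}{\kappa(\gamma)}\lambda_\xi^{-2\gamma}\sigma_\xi(\gamma)
\]
has the same zeros and poles in $D$ as $\sigma_\xi$. We claim that $|\mu_\xi-1|\le C\lambda_\xi^{-1/2}$ on $\partial D$.

Let $\gamma\in\partial D$ and $\psi=I_{-\gamma}-I_\gamma-\chi\iota_{-\gamma}+\chi\iota_\gamma$. This function is $O(t^{n+1-\re\gamma})$ at $0$. It decays exponentially at infinity, because $I_{-\gamma}-I_\gamma$ is a multiple of $K_\gamma$. By Bessel's equation, $T^0_\gamma(E^0_{-\gamma}f-E^0_\gamma f+\psi(r\Lambda)f)=0$. Hence
\[
z=T_\gamma\big(E_{-\gamma}f-E_\gamma f+\chi(r)\psi(r\Lambda)f\big)
\qquad\text{satisfies}\qquad\|z\|_{\cY^0}\le C\|f\|_{H^{N-1/2}} .
\]
Indeed, Lemma \ref{potential} at $\pm\gamma$ handles the first two summands. For the third we use \eqref{pert} and \eqref{term}, together with the exponential decay of $\psi$ for the error caused by $\chi(r)$.

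Now take $f=\varphi_\xi$, and let $(\rho,f')=\cA_\gamma^{-1}z$. Then $E_{-\gamma}f-E_\gamma(f+f')$ differs from a solution of $T_\gamma w=0$ by an element of $\cX^\infty$. Comparison with \eqref{w} gives $f'=(\mu_\xi-1)\varphi_\xi$. Since $\|f'\|_{H^N}\le C\|z\|_{\cY^0}$, the claim follows.

By the argument principle, $\sigma_\xi$ has as many zeros as poles in $D$ once $\lambda_\xi$ is large. As $\Lo\ne0$, the operator $P^{SY}_q$ has nonzero principal symbol, and so $P_q^{SY}\varphi_\xi\ne0$ for infinitely many $\xi$. For these $\xi$, $\sigma_\xi$ has a pole at $q/2$. Hence some $\sigma_\xi$ has a zero $\gamma_*\in D\setminus\{q/2\}$, and $S(s)$ has a pole at $s=\frac n2-\gamma_*$. The radius of $D$ was arbitrary.
\end{proof}

\appendix
\section{Analysis}\label{app}

We prove Lemma \ref{model} by reducing it to the operator $\ell=-\theta^2+\gamma^2+r^2$ on $(0,\infty)$. Let
\[
\sY^l=\{z:\ \theta^jz\in r^NL^2(dr/r)\text{ for }j\le l\},\qquad
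\sX^l=\{\rho:\ r^i\theta^j\rho\in\sY^l\text{ for }i+j\le2\}.
\]
The kernel of $\ell$ is spanned by the modified Bessel functions $I=I_\gamma$ and $K=K_\gamma$. We use the following classical facts, valid for all complex $\gamma$ \cite[Chapter 7]{o74}. The Wronskian is $K\theta I-I\theta K=1$. As $r\to\infty$, the functions $I$ and $\partial_rI$ are asymptotic to nonzero multiples of $r^{-1/2}e^r$, and $K$ and $\partial_rK$ to nonzero multiples of $r^{-1/2}e^{-r}$. At $r=0$ the equation has a regular singular point with exponents $\pm\gamma$. So if $|\re\gamma|<a<N$, every solution is bounded by $Cr^{-a}$ near $0$, and no nonzero solution lies in $r^NL^2(dr/r)$ near $0$.

\begin{lemma}\label{ode}
If $|\re\gamma|<N$, then $(\rho,c)\mapsto\ell(\rho+c\chi I)$ is an isomorphism $\sX^l\oplus\mathbb C\to\sY^l$ for every $l\ge0$.
\end{lemma}

\begin{proof}
The map is bounded, so it suffices to show that it is bijective. Suppose $\ell(\rho+c\chi I)=0$, assuming only $\rho\in\sY^0$. Exponential growth is excluded, so $\rho+c\chi I=c'K$. Near $0$, the solution $c'K-cI=\rho$ lies in $r^NL^2(dr/r)$. Hence $c=c'=0$ and $\rho=0$.

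Given $z\in\sY^0$, set
\[
U=K(r)\int_0^rIz\,\frac{dt}t+I(r)\int_r^\infty Kz\,\frac{dt}t,\qquad c=\int_0^\infty Kz\,\frac{dt}t,\qquad\rho=U-c\chi I .
\]
The integrals converge and $\ell U=z$. Near $0$,
\[
\rho(r)=\int_0^rG(r,t)z(t)\frac{dt}t,\qquad G(r,t)=K(r)I(t)-I(r)K(t).
\]
As a function of $r$, $G$ solves $\theta^2G=(\gamma^2+r^2)G$, with $G=0$ and $\theta G=-1$ at $r=t$. Because $r^2$ is integrable on $(0,1]$ with respect to $dr/r$, Gronwall's inequality gives $|G|+|\theta G|\le C(r/t)^a$ for $t\le r\le1$. As $a<N$, Young's inequality in the variable $\log r$ shows that $\rho$ and $\theta\rho$ lie in $r^NL^2(dr/r)$ near $0$.

For $r\ge1$, the asymptotics at infinity give
\[
r^2|U|+r|\theta U|\le Ce^{-r/2}\|z\|_{\sY^0}+C\int_1^\infty(r/t)^{3/2}e^{-|r-t|}|z(t)|\,dt .
\]
For $r,t\ge1$, any power of $r/t$ is bounded by a multiple of $e^{|r-t|/2}$. So Young's inequality in the variable $r$ shows that $r^2U$ and $r\theta U$ lie in $r^NL^2(dr/r)$ near infinity. The equation controls $\theta^2\rho$, and thus $\rho\in\sX^0$.

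Now assume the lemma for $l$, and let $z\in\sY^{l+1}$. The solution has $\rho\in\sX^l$ and $\ell\rho\in\sY^{l+1}$. Therefore
\[
\ell\theta\rho=\theta\ell\rho-2r^2\rho\in\sY^l .
\]
By induction this equals $\ell(\rho_1+c_1\chi I)$ for some $\rho_1\in\sX^l$. The first paragraph shows that $\theta\rho=\rho_1$, so $\rho\in\sX^{l+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{model}]
Since $\re\gamma+n+1>N$, the function $\chi(I_\gamma-\iota_\gamma)$ lies in every $\sX^l$. So Lemma \ref{ode} remains true with $\iota_\gamma$ in place of $I$. Let $\varphi_\lambda$ be an orthonormal eigenbasis for $\Lambda$, indexed by the eigenvalues with multiplicity. Write $\rho=\sum\rho_\lambda(\lambda r)\varphi_\lambda$ and $f=\sum f_\lambda\varphi_\lambda$. Then $T^0_\gamma(\rho+E^0_\gamma f)=\sum z_\lambda(\lambda r)\varphi_\lambda$, where $z_\lambda=\ell(\rho_\lambda+f_\lambda\chi\iota_\gamma)$. Hence
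\[
\|\rho_\lambda\|^2_{\sX^l}+|f_\lambda|^2\le C\|z_\lambda\|^2_{\sY^l}\qquad(0\le l\le m),
\]
with $C$ independent of $\lambda$. Multiply by $\lambda^{2(N+m-l)}$ and sum over $l$ and $\lambda$. Since $\lambda\ge1$, the three sums are equivalent to the squares of the three norms in Lemma \ref{model}.
\end{proof}

\end{document}
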